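# Explicit irregular paths and the optimal Fourier decay of Hölder occupation measures

Claude

*Autonomous unpublished manuscript*

For every $d\ge1$ and $H\in(0,1)$ we write down an $H$-Hölder path in $\mathbb R^d$ that is $\rho$-irregular, in the sense of Catellier and Gubinelli, for all $\rho<1/(2H)$. This range is optimal, and it was known for random and generic paths. We then determine the best exponent of Fourier decay for the occupation measure of an $H$-Hölder path. It equals $1/(2H)$ if $Hd>1$ and $1/H-(d-1)/2$ if $Hd\le1$, so that in the second case explicit paths do better than fractional Brownian motion. We also prove that the classical Weierstrass functions are $\rho$-irregular for some $\rho>0$.

## 1. Introduction

An ordinary differential equation perturbed by a continuous path $w$,

$$x_t=x_0+\int_0^tV(x_s)\,\mathrm ds+w_t,\qquad t\in[0,1],\tag{1.1}$$

can be well posed even if $V$ is only a distribution, provided $w$ oscillates enough. Catellier and Gubinelli [5] measure these oscillations through the Fourier transform of the occupation measure,

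$$\Phi_{st}(\xi)=\int_s^te(\xi\cdot w_u)\,\mathrm du,\qquad e(x)=\exp(2\pi ix).$$

They call $w$ *$\rho$-irregular* if $|\Phi_{st}(\xi)|\le C|\xi|^{-\rho}|t-s|^\gamma$ for some $\gamma>1/2$. Averaging along such a path gains $\rho$ derivatives. The same hypothesis underlies the work of Chouk and Gubinelli [6] on dispersive equations with modulation. We recall three kinds of results about it, and refer to Galeati and Gubinelli [8] for a fuller discussion.

(a) The basic examples are random. Almost every path of a fractional Brownian motion with Hurst index $H$ is $\rho$-irregular for all $\rho<1/(2H)$; see [5]. The same exponent appears in Kahane's work [11] on Gaussian Salem sets. Harang and Perkowski [10] found continuous Gaussian processes that gain infinitely many derivatives.

(b) The property is generic. Galeati and Gubinelli [8] proved that a prevalent $H$-Hölder path is $\rho$-irregular for all $\rho<1/(2H)$, and that no $H$-Hölder path does better. This obstruction is a form of Berman's principle [2] that a smooth occupation density forces a rough path. It depends on the requirement $\gamma>1/2$. Without that requirement it only gives $\rho\le1/H$.

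(c) Little is known about any given function. The difficulty of studying occupation measures without randomness is already discussed by Geman and Horowitz [9]. Occupation measures of self-affine functions were investigated by Kôno [13] and Bertoin [3]. To our knowledge, however, no explicit path has been shown to have the irregularity found in (a) and (b).

Two questions arise. Can one exhibit a path to which the deterministic theory of [5, 6] applies with full strength? And is $1/(2H)$ the true limit for the decay of $\Phi$, or only the limit of random cancellation?

This note answers both. By *explicit* we mean given by a formula or a deterministic recursion, with no random or generic parameter. We first construct a series of Takagi type which is $H$-Hölder and $\rho$-irregular for all $\rho<1/(2H)$, in any dimension (Theorem 2.4). For $H=0$ the same formula gives a continuous path that is $\rho$-irregular for every $\rho$. Next, we show that the supremum of the exponents $\rho$ for which an $H$-Hölder path can satisfy $|\Phi_{st}(\xi)|\le C|\xi|^{-\rho}$ is

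$$\rho_*(H,d)=\begin{cases}\dfrac1{2H}&\text{if }Hd>1,\\[2mm]\dfrac1H-\dfrac{d-1}2&\text{if }Hd\le1\end{cases}\tag{1.2}$$

(Theorem 3.1). In dimension one this is twice the exponent in (a). In higher dimensions it jumps by $1/2$ at $H=1/d$.

The last part concerns the Weierstrass function with integer base $b$ and Hölder exponent $H$. It is always $\rho$-irregular for some $\rho>0$, and for large $b$ one can take $\rho$ close to $(1-H)/(4H)$ (Theorem 4.1). For this particular function we do not reach $1/(2H)$.

Several known ideas enter the proofs. Averaging over prime moduli, and using that an integer has few prime factors, comes from Kaufman's explicit Salem sets [12]; see Fraser and Hambrook [7] for such sets in $\mathbb R^d$. The smoothing obtained by projecting a cube is the one behind box splines [4]. Section 4 uses the transversality method of Tsujii [17]. The slopes which appear there are those used by Barański, Bárány and Romanowska [1] and Shen [15] to compute the dimension of the Weierstrass graph.

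## 2. Takagi series over prime subdivisions

All paths are defined on $[0,1]$, and we write $\Phi_I=\Phi_{st}$ for $I=[s,t]$. The letters $c,C$ denote positive constants which may depend on the fixed parameters, but not on frequencies, times or scales.

***Definition 2.1.*** *Let $\rho>0$ and $\gamma\in[0,1)$. A continuous path $w:[0,1]\to\mathbb R^d$ is* $(\rho,\gamma)$-irregular *if*

$$|\Phi_{st}(\xi)|\le C|\xi|^{-\rho}(t-s)^\gamma$$

*for all $\xi\ne0$ and $0\le s<t\le1$. It is* $\rho$-irregular *if this holds for some $\gamma>1/2$.*

***Remarks 2.2.*** (a) Since $|\Phi_{st}|\le t-s$, only large $|\xi|$ matter.

(b) If $w$ is $H$-Hölder and $t-s=c|\xi|^{-1/H}$ with $c$ small, then $|\Phi_{st}(\xi)|\ge(t-s)/2$. Hence $(\rho,\gamma)$-irregularity implies $\gamma+H\rho\le1$, which is the obstruction of [8].

(c) Consider nested partitions of $[0,1]$ into intervals, called generations, starting from $[0,1]$ itself. Suppose that every interval of generation less than $N$ has at most $M$ children. Then any $[s,t]$ is a non-overlapping union of at most $2M$ intervals of each generation $n\le N$, and of at most two pieces, each contained in an interval of generation $N$. Indeed, take the maximal intervals of generation at most $N$ contained in $[s,t]$. The parent of each of them has $s$ or $t$ in its interior.

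Let $p_1<p_2<\cdots$ be the primes. For $n\ge1$, cut each interval of generation $n-1$ into $2^n$ equal *blocks*. Then cut the $j$th block, $1\le j\le2^n$, into $p_{2^n+j}$ equal intervals. These are the intervals of generation $n$. By Chebyshev's estimate, $2^n<p_{2^n+j}\le Cn2^n$. Thus an interval of generation $n-1$ has at most $Cn4^n$ children, and an interval $I$ of generation $n$ satisfies

$$\frac{2^{-n(n+1)}}{C^n\,n!}\le|I|\le2^{-n(n+1)}.\tag{2.1}$$

On each interval $I$ of generation $n-1$, put $T_n(t)=\operatorname{dist}(t,\partial I)/|I|$. This defines a continuous function $T_n:[0,1]\to[0,1/2]$.

***Definition 2.3.*** *For $H\in[0,1)$ and $d\ge1$, set*

$$w^H_t=\sum_{n\ge1}a_nT_n(t)\,v_n,\qquad a_n=n^{-2n}2^{-Hn^2},\qquad v_n=(1,n^{-1},\dots,n^{-(d-1)})\in\mathbb R^d.$$

Our first result is the following.

**Theorem 2.4.** *The path $w^H$ is continuous, and it is $H$-Hölder if $H>0$. It is $(\rho,\gamma)$-irregular whenever $H\rho<1/2$ and $\gamma+H\rho<1$. In particular, $w^H$ is $\rho$-irregular for all $\rho<1/(2H)$, and $w^0$ is $\rho$-irregular for all $\rho$.*

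We need an arithmetic lemma and an estimate on the intervals of the construction. For a prime $p$ and $y\in\mathbb R$, let

$$D_p(y)=\Big|\frac1p\sum_{l=0}^{p-1}e(ly/p)\Big|\le\min\Big(1,\frac1{\operatorname{dist}(y,p\mathbb Z)}\Big).$$

**Lemma 2.5.** *If $|y|\ge2$, then $\sum_{p\le|y|}D_p(y)\le C\log^2|y|$, the sum being over primes.*

**Proof.** To each $p\le|y|$ attach a multiple $z$ of $p$ nearest to $y$. Then $|z-y|\le|y|/2$, so $0<|z|\le2|y|$. Such an integer has at most $\log_2(2|y|)$ prime factors. The sum is therefore at most

$$\log_2(2|y|)\sum_{z\in\mathbb Z,\ |z-y|\le|y|/2}\min\big(1,|z-y|^{-1}\big)\le C\log^2|y|.\qquad\square$$

For large $|\xi|$, let $N=N(\xi)$ be the largest integer such that $a_N|\xi|\ge8^N$. Then $N\to\infty$ as $|\xi|\to\infty$. The inequality $a_{N+1}|\xi|<8^{N+1}$ gives

$$\log_2|\xi|\le HN^2+CN\log N.\tag{2.2}$$

**Lemma 2.6.** *For the path $w^H$, all large $|\xi|$ and every interval $I$ of generation at most $N$,*

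$$|\Phi_I(\xi)|\le2^{-N^2/2+CN\log N}|I|^{1/2}.$$

**Proof.** Let $w^{(n)}$ be the sum of the first $n$ terms of the series. It is affine on the blocks of each interval of generation $n-1$. If $I$ is such an interval and $\Delta_I$ is the increment of $w^{(n-1)}$ over $I$, then the increment of $w^{(n)}$ over a block of $I$ is

$$2^{-n}(\Delta_I\pm a_nv_n).\tag{2.3}$$

Let $\varepsilon_n$ be the maximum of $|\Delta_I|/a_n$ over the intervals of generation $n-1$. Each block is cut into more than $2^n$ parts, and $a_n/a_{n+1}\le Cn^24^{Hn}$. Hence

$$\varepsilon_{n+1}\le Cn^24^{-(1-H)n}(\varepsilon_n+1).$$

It follows that $(\varepsilon_n)$ is bounded, and then that it tends to zero exponentially fast.

Let $B$ be a block of $I$, cut into $p$ intervals of which $I'$ is the first. On $B$, the function $w^{(n)}$ is affine and $w^H-w^{(n)}$ is periodic with period $|I'|$. Consequently

$$\frac{|\Phi_B(\xi)|}{|B|}=D_p(y_\pm)\,\frac{|\Phi_{I'}(\xi)|}{|I'|},\qquad y_\pm=2^{-n}\,\xi\cdot(\Delta_I\pm a_nv_n),\tag{2.4}$$

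with the sign of (2.3). The point is that the $2^n$ blocks of $I$ use distinct primes but only two values of $y$.

Call $n$ *good* if $\sqrt N<n\le N$ and $|\xi\cdot v_n|\ge N^{-2d}|\xi|$. For large $N$, the second condition fails for at most $d-1$ indices $n\le N$. Indeed, $\xi\cdot v_n$ is the value at $1/n$ of a polynomial of degree at most $d-1$ with coefficient vector $\xi$, and the points $1/n$, $n\le N$, are $N^{-2}$-separated. If it failed $d$ times, Lagrange interpolation would give $|\xi|\le CN^{2(d-1)}N^{-2d}|\xi|$, which is absurd. In particular, the sum of the indices $n\le N$ that are not good is at most $dN$.

If $n$ is good and $N$ is large, then $\varepsilon_n\le N^{-2d}/2$. Since $a_n\ge a_N$, we get

$$C|\xi|\ge|y_\pm|\ge\tfrac12\,2^{-N}a_N|\xi|N^{-2d}\ge\tfrac12\,4^NN^{-2d}\ge p_{2^{N+1}}.$$

So Lemma 2.5 covers all the primes used at step $n$. Let $S_n$ be the maximum of $|\Phi_I(\xi)|/|I|$ over generation $n$. Summing (2.4) over the blocks and using $\log|\xi|\le CN^2$, we find

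$$S_{n-1}\le CN^42^{-n}S_n\qquad\text{for good }n.$$

For the other indices we use $S_{n-1}\le S_n$. As $S_N\le1$, for $m\le N$ this yields

$$S_m\le(CN^4)^N2^{dN}\prod_{n=m+1}^N2^{-n}\le2^{-(N^2-m^2)/2+CN\log N}.$$

If $I$ has generation $m$, then $|I|^{1/2}2^{m^2/2}\le1$ by (2.1), and the lemma follows. $\square$

**Proof of Theorem 2.4.** The series converges uniformly. If $H>0$, then by (2.1) the $H$-Hölder seminorm of $T_n$ is at most $(C^nn!\,2^{n(n-1)})^H$. The seminorm of the $n$th term of the series is thus at most $C^nn!\,n^{-2n}$, which is summable.

Apply Remark 2.2(c) with $M=CN4^N$. Each of the two remaining pieces has length at most

$$\min(t-s,2^{-N^2})\le2^{-N^2/2}(t-s)^{1/2}.$$

Together with Lemma 2.6, this gives

$$|\Phi_{st}(\xi)|\le2^{-N^2/2+CN\log N}(t-s)^{1/2}.$$

By (2.2), the path is $(\rho_0,1/2)$-irregular whenever $H\rho_0<1/2$. Interpolating with $|\Phi_{st}|\le t-s$ shows that it is $(\theta\rho_0,1-\theta/2)$-irregular for $\theta\in(0,1)$. Given $\rho,\gamma$ as in the statement, it remains to choose $2H\rho<\theta<\min(1,2-2\gamma)$ and $\rho_0=\rho/\theta$. $\square$

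Catellier and Gubinelli [5] proved the following. Let $w$ be $(\rho,\gamma)$-irregular with $\gamma>1/2$, and suppose that

$$\int_{\mathbb R^d}(1+|\xi|)^\sigma|\hat V(\xi)|\,\mathrm d\xi<\infty\tag{2.5}$$

for some $\sigma>2-\rho$. Then (1.1), read as a nonlinear Young equation, has a unique solution such that $x-w$ is $\gamma$-Hölder. This gives the first part of the next statement.

**Corollary 2.7.** (i) *With $w=w^H$ and $H>0$, equation (1.1) has a unique solution in this sense as soon as (2.5) holds for some $\sigma>2-1/(2H)$. With $w=w^0$, this is true for every compactly supported distribution $V$.*

(ii) *If $1/d<H<1$, the curve $w^H([0,1])$ is a Salem set of dimension $1/H$.*

**Proof.** For (i), note that a compactly supported distribution satisfies (2.5) for some $\sigma\in\mathbb R$. In (ii), the Hölder property bounds the Hausdorff dimension by $1/H$, and the occupation measure shows that the Fourier dimension is at least $1/H$. $\square$

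## 3. The best decay for a Hölder path

We now drop the requirement $\gamma>1/2$. Recall that $\rho_*$ was defined in (1.2).

**Theorem 3.1.** *Let $H\in(0,1)$, $d\ge1$ and $\rho>0$.*

(i) *If an $H$-Hölder path in $\mathbb R^d$ satisfies $|\Phi_{01}(\xi)|\le C|\xi|^{-\rho}$, then $\rho\le\rho_*(H,d)$.*

(ii) *If $\rho<\rho_*(H,d)$, there is an explicit $H$-Hölder path in $\mathbb R^d$ such that $|\Phi_{st}(\xi)|\le C|\xi|^{-\rho}$ for all $s<t$.*

The reason for (i) is that the occupation measure cannot fade out too smoothly at the edge of its support, and that this edge is large.

**Proof of Theorem 3.1(i).** Put $k=1/H$ and $K=w([0,1])$, and let $\mu$ be the occupation measure. The Hölder property gives

$$\mu(B(x,r))\ge cr^k,\qquad x\in K,\ 0<r\le1.\tag{3.1}$$

We first recall a standard fact. Let $\nu$ be a compactly supported probability measure on $\mathbb R^l$ with $|\hat\nu(\xi)|\le C|\xi|^{-\rho}$, and let $0\le\sigma\le l$ with $\sigma<2\rho$. Then, for small $r$, its support contains at least $cr^{-\sigma}$ points that are $r$-separated. To see this, let $\nu_r$ be a smooth mollification of $\nu$ at scale $r$. By Plancherel's formula,

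$$\|\nu_r\|_2^2\le Cr^{\sigma-l}\int_{\mathbb R^l}(1+|\xi|)^{\sigma-l-2\rho}\,\mathrm d\xi\le Cr^{\sigma-l}.$$

By the Cauchy–Schwarz inequality, the $r$-neighbourhood of the support has volume at least $cr^{l-\sigma}$, and the fact follows.

By (3.1), an $r$-separated subset of $K$ has at most $Cr^{-k}$ points. If $k<d$, the fact applied to $\mu$ therefore gives $2\rho\le k$, as required.

Now let $k\ge d$. We may assume $2\rho>d-1$, since $\rho_*\ge(d+1)/2$. Apply the fact to the projection of $\mu$ on the first $d-1$ coordinates. The projection of $K$ then contains at least $cr^{1-d}$ points that are $10r$-separated; for $d=1$ this is trivial. Along the vertical line through each of them, raise the centre of a closed ball of radius $r$ from $-\infty$ until the ball meets $K$. We obtain $10r$-separated centres $y$, and contact points $x\in K$, with

$$|x-y|=r,\qquad\operatorname{dist}(y,K)=r.$$

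After keeping a fixed proportion of these pairs, we may assume that $|x-y-rv|\le r/20$ for a single unit vector $v$.

Fix an integer $n>\rho$ and the nodes $s_l=l/(2n)$, $0\le l\le n$. Let $\lambda_l$ be the weights such that $R(1)=\sum_l\lambda_lR(s_l)$ for all polynomials $R$ of degree at most $n$. Let $\varphi\ge0$ be smooth, equal to $1$ on $B(0,1/5)$ and supported in $B(0,1/4)$. Set

$$f(z)=\int\varphi\Big(\frac{z-z'}r\Big)\mu(\mathrm dz'),\qquad F(z)=f(z+rv)-\sum_{l=0}^n\lambda_lf(z+s_lrv).$$

Suppose that $|z-y|\le r/20$ for one of our centres. All the terms of the sum vanish, because they only involve $\mu$ on $B(y,4r/5)$. Moreover $|z+rv-x|\le r/10$, so $F(z)\ge\mu(B(x,r/10))\ge cr^k$. Hence

$$\|F\|_2^2\ge c\,r^{1-d}\,r^{d+2k}.$$

On the other hand, $|e(u)-\sum_l\lambda_le(s_lu)|\le C|u|^{n+1}$ for real $u$. Plancherel's formula gives

$$\|F\|_2^2\le Cr^{2d}\int|\xi|^{-2\rho}|r\xi|^{2n+2}|\hat\varphi(r\xi)|^2\,\mathrm d\xi\le Cr^{d+2\rho}.$$

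Letting $r\to0$, we conclude that $2\rho\le2k-(d-1)$. $\square$

For part (ii) with $Hd\le1$, we fill a cube of dimension $\kappa=\lfloor1/H\rfloor\ge d$ and map it to $\mathbb R^d$ by power sums:

$$\Psi(x)=\sum_{i=1}^\kappa\psi(3i+x_i),\qquad x\in[-1,1]^\kappa,\qquad\psi(u)=(u,u^2,\dots,u^d).$$

Write $\phi_i(u)=\xi\cdot\psi(3i+u)$, so that $e(\xi\cdot\Psi(x))=\prod_ie(\phi_i(x_i))$. We denote by $\|g\|_{BV}$ the sum of the supremum norm and the total variation of $g$.

**Lemma 3.2.** *For each $|\xi|\ge1$ there are integers $j_1,\dots,j_\kappa\ge0$ with $\sum_ij_i\le d-1$ such that*

$$\Big|\int_{-1}^1g\,e(\phi_i)\Big|\le C\|g\|_{BV}\,|\xi|^{-1+j_i/2}\tag{3.2}$$

*for all $g$ of bounded variation. At least one $j_i$ is zero. For such an $i$, and for $g$ continuous, piecewise affine and zero at $\pm1$,*

$$\Big|\int_{-1}^1g\,e(\phi_i)\Big|\le C\|g'\|_{BV}\,|\xi|^{-2}.\tag{3.3}$$

**Proof.** The polynomial $R=(\xi\cdot\psi)'$ has degree at most $d-1$. Factor it as $R(u)=a\prod_z(u-z)$; then $|\xi|\le|a|\prod_z(1+|z|)$. Call a root *near $i$* if it lies within distance $1/3$ of $K_i=[3i-1,3i+1]$. Let $j_i$ be the number of roots near $i$, with multiplicity. No root is near two indices, so $\sum j_i\le d-1<\kappa$, and some $j_i$ is zero.

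For $u\in K_i$, a root that is not near $i$ satisfies $|u-z|\ge c(1+|z|)$. The roots near $i$ are bounded. Hence

$$|R(u)|\ge c|\xi|\prod_{z\text{ near }i}|u-z|,\qquad u\in K_i.$$

Remove from $K_i$ the points within distance $\delta$ of a root near $i$. What is left splits into a bounded number of intervals on which $R$ is monotone and $|R|\ge c|\xi|\delta^{j_i}$. On each of these, integration by parts (van der Corput's lemma, see [16]) applies. So the integral of $e(\phi_i)$ over any subinterval of $[-1,1]$ is at most $C(\delta+|\xi|^{-1}\delta^{-j_i})$ in modulus. Choose $\delta=|\xi|^{-1/(j_i+1)}$, and note that $1/(j+1)\ge1-j/2$ for integers $j\ge0$. Integrating by parts against $g$ gives (3.2).

If $j_i=0$, then $|\phi_i'|\ge c|\xi|$, while all derivatives of $\phi_i$ are $O(|\xi|)$. Thus

$$\int g\,e(\phi_i)=-\frac1{2\pi i}\int(g/\phi_i')'\,e(\phi_i),\qquad\|(g/\phi_i')'\|_{BV}\le C\|g'\|_{BV}|\xi|^{-1},$$

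and (3.3) follows from (3.2). $\square$

If $1/H$ is an integer, the cube will be filled by a Peano curve. Otherwise $1/H=\kappa+\alpha_0$ with $0<\alpha_0<1$. We then need a curve whose occupation densities have a fractional smoothness close to $\alpha_0$. Fix $\alpha\in(0,\alpha_0)$, put $A=2^{\kappa+2}(1+\kappa)$, and fix an integer $m$ with

$$m^{\alpha_0-\alpha}\ge A.\tag{3.4}$$

Let $P_nf$ be the continuous, piecewise multi-affine function that agrees with $f$ on the grid $m^{-n}\mathbb Z^\kappa$. A *cell of level $j$* is a product of $\kappa$ sets, each of which is a point of $m^{-j}\mathbb Z$ or an open interval between two consecutive such points. A *cube of level $j$* is a set

$$Q=x_Q+(-m^{-j},m^{-j})^\kappa,\qquad x_Q\in m^{-j}\mathbb Z^\kappa.$$

It is a union of $3^\kappa$ cells, and $h_Q=P_j\mathbf 1_Q$ is its hat function.

***Definition 3.3.*** *A* weight *on a cube $Q$ of level $j$ is a function $f$ that vanishes outside $Q$, is multi-affine on each cell of level $j$, and satisfies $A^{-j}\le f\le A^j$ on $Q$. Its* density *is*

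$$G_{Q,f}=\sum_{n\ge j}m^{-n\alpha}P_nf.$$

The density is nonnegative and supported in $\overline Q$. Its first term is $m^{-j\alpha}f(x_Q)h_Q$, and so

$$A^{-j}m^{-j(\kappa+\alpha)}\le\int G_{Q,f}\le CA^jm^{-j(\kappa+\alpha)}.\tag{3.5}$$

**Lemma 3.4.** *There are an explicit $H$-Hölder path $x:[0,1]\to[-1,1]^\kappa$, a constant $Z>0$, and nested partitions of $[0,1]$ with a bounded number of children, with the following property. For each interval of generation $j$, the occupation measure of $x$ on that interval has density $G_{Q,f}/Z$, for some weight $f$ on a cube $Q$ of level $j$.*

**Proof.** A *node* of level $j$ consists of a cube $Q$ of level $j$, a weight $f$ on it, and two points of $Q$ called its entry and exit. The root is $(-1,1)^\kappa$ with weight $1$, and with entry and exit $0$. We describe the children of a node.

Put $g=1+(m^\alpha-1)h_Q$. The cubes $Q'$ of level $j+1$ with centre in $Q$ are contained in $Q$ and cover it. Each point lies in at most $2^\kappa$ of them. Number them in snake order, so that consecutive centres are neighbours in the grid. We form a list $Q_1,\dots,Q_M$ in three stages:

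- start at the first cube containing the entry, and descend to the beginning of the snake;
- ascend the whole snake, writing each $Q'$ exactly $\lceil g(x_{Q'})\rceil$ times;
- descend to the first cube containing the exit.

Each $Q'$ occurs between $g(x_{Q'})$ and $4g(x_{Q'})$ times, so $M\le4m(2m)^\kappa$. The entry of $Q_1$ and the exit of $Q_M$ are those of $Q$. The exit of $Q_l$ and the entry of $Q_{l+1}$ are both the midpoint of their centres, which lies in both cubes.

Let $\nu=\sum_l\mathbf 1_{Q_l}$. On $Q'$ we have $|g-g(x_{Q'})|\le\kappa m^{\alpha-1}\le\kappa$. Since $g\ge1$, the ratio $g/g(x_{Q'})$ lies between $(1+\kappa)^{-1}$ and $1+\kappa$ there. Therefore $A^{-1}g\le\nu\le Ag$ on $Q$. Set

$$\tilde f=f+(m^\alpha-1)f(x_Q)h_Q,\qquad f_l=\frac{\tilde f}{\nu}\,\mathbf 1_{Q_l}.$$

We have $A^{-j}g\le\tilde f\le A^jg$ on $Q$, and $\nu$ is constant on the cells of level $j+1$. Hence $f_l$ is a weight on $Q_l$. Moreover $P_nh_Q=h_Q$ for $n\ge j$, and $(m^\alpha-1)\sum_{n>j}m^{-n\alpha}=m^{-j\alpha}$. As $\sum_lf_l=\tilde f$, it follows that

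$$G_{Q,f}=\sum_{n>j}m^{-n\alpha}P_n\tilde f=\sum_{l=1}^MG_{Q_l,f_l}.\tag{3.6}$$

Let $Z$ be the integral of the density of the root. By (3.6), we can attach to each node an interval of length $Z^{-1}\int G_{Q,f}$, in such a way that the intervals of its children partition it in the order of the list. Let $x^{(j)}$ be the path that goes affinely from entry to exit on each interval of generation $j$. It is continuous. On the interval of a node of level $j$, all the paths $x^{(n)}$, $n\ge j$, stay in its cube $Q$. So they converge uniformly to a path $x$, which maps this interval into $\overline Q$.

The occupation measure of $x$ on this interval is $G_{Q,f}/Z$. Indeed, for every $n\ge j$ both measures split, according to the descendants of level $n$, into parts that have equal masses and are carried by the same closed cubes. The diameters of these cubes tend to zero.

Finally, (3.4) and (3.5) show that the intervals of generation $j$ have length at least $m^{-j/H}/Z$. If $|t-s|$ is at most this length, then $s$ and $t$ lie in equal or adjacent intervals, and $|x_t-x_s|\le4\sqrt\kappa\,m^{-j}$. Thus $x$ is $H$-Hölder. $\square$

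**Proof of Theorem 3.1(ii).** If $Hd>1$, take $w^H$ and use Theorem 2.4. From now on $Hd\le1$ and $|\xi|\ge2$.

Suppose first that $1/H=\kappa$. Let $x$ be Peano's curve in $[0,1]^\kappa$. It is $1/\kappa$-Hölder, and it maps Lebesgue measure on each interval $[l3^{-\kappa n},(l+1)3^{-\kappa n}]$ to Lebesgue measure on a cube with sides parallel to the axes; see Milne [14]. Take $w=\Psi\circ x$. On such an interval $\Phi$ is a product of $\kappa$ integrals, and (3.2) bounds it by $C|\xi|^{-\kappa+(d-1)/2}$. Remark 2.2(c), with $N=\lceil\log_3|\xi|\rceil$, then gives

$$|\Phi_{st}(\xi)|\le C|\xi|^{-\rho_*}\log|\xi|.$$

Suppose now that $1/H=\kappa+\alpha_0$. Take $w=\Psi\circ x$ with $x$ as in Lemma 3.4, and let $f$ be a weight of level $j$. Expand $f$ on each cell in terms of its limits at the vertices of that cell. We find that $P_nf$, for $n\ge j$, is a sum of at most $6^\kappa$ functions

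$$\lambda\,g_1(x_1)\cdots g_\kappa(x_\kappa),\qquad0\le\lambda\le A^j.$$

Here $g_i$ interpolates on $m^{-n}\mathbb Z$ a function with values in $[0,1]$, which is affine on one point or open interval and zero elsewhere. Thus $g_i$ vanishes at $\pm1$ and has at most three nonzero affine pieces. In particular,

$$\|g_i\|_{BV}\le C,\qquad\|g_i'\|_{BV}\le Cm^n.$$

For one index with $j_i=0$ we use the better of (3.2) and (3.3). For the other indices we use (3.2). Since $0<\alpha<1$, we obtain

$$\Big|\int G_{Q,f}\,e(\xi\cdot\Psi)\Big|\le CA^j|\xi|^{-\kappa+(d-1)/2}\sum_{n\ge0}m^{-n\alpha}\min\Big(1,\frac{m^n}{|\xi|}\Big)\le CA^j|\xi|^{-\kappa-\alpha+(d-1)/2}.$$

Apply Remark 2.2(c) with $N=\lceil\log_m|\xi|\rceil$. By (3.5), the two remaining pieces have length at most $CA^N|\xi|^{-\kappa-\alpha}$. By (3.4), $A^N\le A|\xi|^{\alpha_0-\alpha}$. Altogether,

$$|\Phi_{st}(\xi)|\le CA^N|\xi|^{-\kappa-\alpha+(d-1)/2}\le C|\xi|^{-\rho_*+2(\alpha_0-\alpha)}.$$

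It suffices to choose $\alpha$ close to $\alpha_0$. $\square$

***Remark 3.5.*** In two cases we now know, up to the boundary, all the pairs $(\rho,\gamma)$ attained by $H$-Hölder paths. If $d=1$, the only constraint is $\gamma+H\rho\le1$, as one sees by interpolating Theorem 3.1(ii) with $|\Phi_{st}|\le t-s$. If $Hd>1$, the constraints are $\gamma+H\rho\le1$ and $\rho\le1/(2H)$. If $d\ge2$ and $Hd\le1$, we have not determined the best $\gamma$ for $1/(2H)<\rho<\rho_*$.

## 4. The case of the Weierstrass function

The paths above were designed for the purpose. We now consider the classical function

$$W(t)=\sum_{k\ge0}b^{-kH}\cos(2\pi b^kt),$$

where $b\ge2$ is an integer and $H\in(0,1)$.

**Theorem 4.1.** *For all $b$ and $H$ there is $\rho\in(0,1/(2H))$ such that $W$ is $(\rho,1-H\rho)$-irregular, and hence $\rho$-irregular. Moreover, there is an absolute constant $C_0$ such that this holds whenever*

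$$0<\rho<\frac1H\Big(\frac{1-H}4-\frac{C_0}{\log b}\Big).$$

In particular, for a fixed large $b$, the exponent $\rho$ can be taken arbitrarily large by choosing $H$ small.

Put $\lambda=b^{-H}$, $\theta=b^{H-1}$ and $K=4\pi\theta/(1-\theta)$. Let $W_n$ be the sum of the terms with $k<n$. Then

$$W(t)=W_n(t)+\lambda^nW(b^nt),\qquad\|W_n'\|_\infty\le\tfrac K2(\theta^{-n}-1).\tag{4.1}$$

We work on the circle $\mathbb T=\mathbb R/\mathbb Z$. Following the method of [17], we count the preimages of a point at which the slopes nearly coincide:

$$M_n=\max_{y\in\mathbb T}\#\{y'\in\mathbb T:\ b^ny'=b^ny,\ |W_n'(y')-W_n'(y)|\le4K\}.$$

**Lemma 4.2.** *If, for some $n\ge1$,*

$$0<\rho<\frac1{2H}\Big(1-\frac{\log M_n}{n\log b}\Big),$$

*then $W$ is $(\rho,1-H\rho)$-irregular.*

**Proof.** We may assume $\xi>0$. Call a quantity *negligible* if it is $O(\xi^{-q})$ for every $q$ when $\xi\ge1$. Let $E(\xi)\le1$ be the supremum of $|\int_{\mathbb T}u\,e(\xi W)|$ over trigonometric polynomials $u$ of degree at most $K\xi$ with $\|u\|_2=1$. We first prove that $E(\xi)\le C\xi^{-\rho}$.

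For such a $u$, (4.1) gives

$$\int_{\mathbb T}u\,e(\xi W)=\int_{\mathbb T}U\,e(\lambda^n\xi W),\qquad U(x)=b^{-n}\sum_{b^ny=x}u(y)\,e(\xi W_n(y)).$$

The $l$th Fourier coefficient of $U$ is the $(b^nl)$th coefficient of $u\,e(\xi W_n)$. By (4.1) and repeated integration by parts, the $l$th coefficient of $e(\xi W_n)$ is $O(|l|^{-q})$ for every $q$ when $|l|\ge K(\theta^{-n}-1)\xi$. So $U$ differs by a negligible amount in $L^2$ from its Fourier sum of degree $K\theta^{-n}b^{-n}\xi=K\lambda^n\xi$. Up to a negligible term, the integral is therefore bounded by $\|U\|_2E(\lambda^n\xi)$.

To estimate $\|U\|_2$, take a finite smooth partition of unity $(\chi)$ on $\mathbb T$, independent of $\xi$. We choose it with supports in arcs so short that, for each inverse branch $y_a(x)$ of $y\mapsto b^ny$, the function $W_n'(y_a(x))$ varies by less than $K/2$ on each arc. Fix a point in each arc, and call two branches *close* if their slopes $W_n'(y_a)$ differ by at most $4K$ at this point.

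Expand $\int\chi|U|^2$ as a sum over pairs of branches. If $a$ and $a'$ are not close, their slopes differ by at least $3K$ on the whole arc. After expanding $u$ and $\bar u$ into $O(\xi^2)$ pairs of exponentials, the phases that occur have derivatives

$$b^{-n}\big(l-l'+\xi W_n'(y_a)-\xi W_n'(y_{a'})\big),\qquad|l|,|l'|\le K\xi.$$

These are at least $b^{-n}K\xi$ in modulus, and their own derivatives are $O(\xi)$. Such pairs thus make a negligible contribution. For close pairs we use $2|u(y_a)u(y_{a'})|\le|u(y_a)|^2+|u(y_{a'})|^2$. Each branch is close to at most $M_n$ branches. Summing over $\chi$, we get $\|U\|_2^2\le M_nb^{-n}$ up to a negligible term. Consequently, for $\xi\ge1$,

$$\xi^\rho E(\xi)\le(M_nb^{-n})^{1/2}\lambda^{-n\rho}\,(\lambda^n\xi)^\rho E(\lambda^n\xi)+C.$$

The hypothesis says that $(M_nb^{-n})^{1/2}\lambda^{-n\rho}<1$. By iteration, $\xi^\rho E(\xi)$ is bounded.

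It remains to pass to an interval $(s,t)$. By a Whitney partition of unity, its indicator is a sum of smooth functions $\chi$ indexed by scales $b^{-j}\le t-s$, with a bounded number at each scale. A function of scale $b^{-j}$ is supported in an interval of length $b^{-j}$ and satisfies $\|\chi^{(q)}\|_\infty\le C_qb^{jq}$. With $\zeta=\lambda^j\xi$ and $\phi(x)=\lambda^{-j}W_j(b^{-j}x)$, we have

$$\int\chi\,e(\xi W)=b^{-j}\int_{\mathbb R}\chi(b^{-j}x)\,e(\zeta\phi(x))\,e(\zeta W(x))\,\mathrm dx.$$

Here $|\phi'|\le K/2$ by (4.1), and the higher derivatives of $\phi$ are bounded uniformly in $j$. The periodization of $\chi(b^{-j}x)e(\zeta\phi(x))$ is bounded. For $\zeta\ge1$, its Fourier coefficients are $O(|l|^{-q})$ for every $q$ when $|l|>K\zeta$. The bound on $E(\zeta)$ therefore gives

$$\Big|\int\chi\,e(\xi W)\Big|\le Cb^{-j}\zeta^{-\rho}=C\xi^{-\rho}b^{-j(1-H\rho)}.$$

For $\zeta<1$ this inequality is trivial. Summing over $\chi$ proves the lemma. $\square$

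**Proof of Theorem 4.1.** For the first assertion it suffices to find $n$ with $M_n<b^n$. A backward orbit of $x\in\mathbb T$ is a sequence with $x_0=x$ and $bx_i=x_{i-1}$. Let $Y^+(x)$ and $Y^-(x)$ be the maximum and the minimum of

$$\sum_{i\ge1}\theta^{i-1}\sin(2\pi x_i)\tag{4.2}$$

over these orbits. Along each sequence of inverse branches, (4.2) is Lipschitz in $x$ with a uniform constant. Hence $Y^\pm$ are continuous.

Suppose that $Y^+=Y^-$ at some point. The same then holds at all its iterated preimages, which are dense, and so it holds everywhere. The common value $Y$ satisfies

$$Y(bx)=\sin(2\pi x)+\theta Y(x).$$

Comparing Fourier coefficients gives $\hat Y(1)\ne0$ and $\hat Y(b^k)=\theta^{-k}\hat Y(1)$, which is impossible for a bounded function. Thus $Y^+-Y^-\ge\eta$ for some $\eta>0$.

Now $-\theta^{n-1}W_n'(x_n)/(2\pi)$ is the sum of the first $n$ terms of (4.2). For large $n$, every $x$ therefore has two preimages under $y\mapsto b^ny$ whose slopes differ by more than $8K$. No slope is within $4K$ of both, so $M_n<b^n$.

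For the second assertion take $n=1$. Uniformly in $a\in\mathbb R$, the set $\{y:|\sin2\pi y-a|\le\delta\}$ consists of at most two arcs, of total length $O(\sqrt\delta)$. We use this with $\delta=8\theta/(1-\theta)$ if $\theta\le1/2$, and we use $M_1\le b$ otherwise. In both cases

$$M_1\le Cb\sqrt\theta=Cb^{(1+H)/2}$$

with an absolute constant $C$. Lemma 4.2 now gives the stated range. $\square$

***Remark 4.3.*** We have not decided whether $W$ is $\rho$-irregular for every $\rho<1/(2H)$, as $w^H$ is.
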